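# Strong Time-Reversal Symmetry Is a Boundary Condition for Monitored Random Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitored circuit is time-reversal (TR) invariant in every trajectory when its second half mirrors its first, outcomes included. Khanna, Kumar, Vasseur and Ludwig predicted that this "strong" symmetry produces a new universality class of measurement-induced phase transition (MIPT). We prove that it does not. At every system size, local dimension and nonzero measurement rate, the mirrored circuit has exactly the same stationary entanglement statistics, free energy density and Lyapunov spectrum as the unmirrored one. Its replica partition function equals the ordinary one with $2N+1$ replicas, up to a boundary factor. We also treat the open case $\mathcal T^2=-1$, where the mirror does have an effect. For weak measurements the Lyapunov exponents merge into exact pair averages, and one bit of entropy survives at every measurement rate. Finally, the mirrored qubit Clifford circuit is either zero or a Pauli operator times a projector.

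## I. Introduction

Unitary dynamics spreads quantum information through a many-body system, and local measurements extract it. Their competition produces a transition between volume-law and area-law entangled trajectories [1,2], which can also be seen as a purification transition [3]. For random circuits, the transition is described by a statistical mechanics model with $Q$ replicas in the limit $Q\to1$ [4,5]. Its bulk critical data, including the effective central charge $c_{\rm eff}$, are read off from the Lyapunov spectrum of the circuit [6].

Which symmetries change these data? Khanna, Kumar, Vasseur and Ludwig [7] addressed this question for time reversal. Their *local* model draws each gate from the circular orthogonal ensemble (COE). Their *global* model follows a trajectory $K$ of the local model by its mirror image $K^T$. They found that the replica symmetry grows from $S_{N+1}\times S_{N+1}$ to $S_{2N+1}\times S_{2N+1}$, and concluded that the global model belongs to a new universality class. In support they reported $c_{\rm eff}=0.38(5)$ against $0.26(3)$, as well as different Clifford exponents. They left the case $\mathcal T^2=-1$ open.

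Our main result is an exact comparison of the two models, which replaces this prediction. The two halves of the mirrored circuit meet at a single time slice, the *seam*. We bound the effect of the seam uniformly in the depth, without analytic continuation in the replica number or a limit of large local dimension. This gives the following.

1. The global replica partition function is the local one at $Q=2N+1$, up to a factor $e^{O(L)}$ (Theorem 1).
2. The stationary entanglement statistics of the two models are identical (Theorem 2). Hence so are the critical point and every exponent defined from them.
3. The Lyapunov spectra are identical (Theorem 3).
4. For $\mathcal T^2=-1$ the Lyapunov exponents are averaged in consecutive pairs (Theorem 4). Under the standard conformal scaling forms, $c_{\rm eff}$ is replaced by $c_{\rm eff}-6x_1^{\rm typ}$.
5. For qubit Clifford circuits, mirroring the outcomes has no effect on entanglement in any realization where it is possible (Theorem 5).

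The closest earlier work is Ref. [7], from which we take the models and the folded picture. Circuits built from the three circular ensembles, without a mirror, were simulated in Ref. [8]. Real gates [9], forced outcomes [10] and squared-Born weights [11] are different modifications of monitored dynamics. Several of our tools are known. Purification of trajectories and their approximation by singular vectors come from Refs. [12,13]. Comparing a random matrix product with its reversal is classical [14]. Lemma 1 is a small-value estimate for polynomials in the spirit of Ref. [15], and Appendix B adapts the isolation argument of Ref. [16].

Section II defines the models. Section III averages over the seam and compares the partition functions. Section IV applies this to the MIPT. Section V treats Clifford circuits and the published numerics, and Section VI states what remains open.

## II. Time-reversal invariant monitored dynamics

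Consider an open or periodic chain of $L$ qudits of dimension $d$, with $L$ even. Write $D=d^L$ and $q=d^2$. Until Sec. IV C, time reversal is complex conjugation in the computational basis.

The gate layer $W_j$ acts on the bonds $(1,2),(3,4),\dots$ for odd $j$, and on the other bonds for even $j$. The gates are independent COE matrices $V^TV$, with $V$ Haar distributed in $U(q)$. Theorems 1–3 also hold for Haar gates $V$, in which case the local model is the standard monitored Haar circuit.

Between layers, each site is measured with probability $p$, with Kraus operators
$$m_a=\Big[\tfrac{1-\gamma}{d}\,\mathbb 1+\gamma\,|a\rangle\langle a|\Big]^{1/2},\qquad a=1,\dots,d,\quad 0<\gamma\le1 .$$
The projective case of Ref. [7] is $\gamma=1$. Let $M_j$ be the product of the Kraus operators in round $j$. For odd $t$, set
$$K=W_tM_{t-1}W_{t-1}\cdots M_1W_1,\qquad O=K^TK. \tag{1}$$
Thus $O$ has depth $2t$. Appendix A covers an additional measurement round at the seam.

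A *record* $\omega$ lists the gates, measurement locations and outcomes. Let $\mu$ be the product of the probability law of gates and locations with the counting measure on outcomes, so that $\int K^\dagger K\,d\mu=\mathbb 1$. The Born measures for a unit vector $\psi$ and for the maximally mixed input are
$$d\mathbb P_\psi=\|K\psi\|^2d\mu,\qquad d\mathbb P_*=D^{-1}\operatorname{Tr}(K^\dagger K)\,d\mu .$$
The outputs of the local and global models are
$$\varphi=K\psi/\|K\psi\|,\qquad \chi=O\psi/\|O\psi\|,$$
both sampled from $\mathbb P_\psi$. This is the prescription of Ref. [7, Sec. IV B 2]: the first half follows the Born rule and the second half is forced.

Write $K=\sum_j\sigma_ju_jv_j^\dagger$ with $\sigma_1\ge\sigma_2\ge\cdots$. We use three properties of the ensemble.

**(P1) The seam is unbiased.** The Born weights and $K^\dagger K$ do not involve $W_t$. So $W_t$ keeps its original law and is independent of the rest of the record.

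**(P2) Reversal.** Reversing the order of a record and transposing its gates preserves $\mu$ and sends $K$ to $K^T$. Since $\operatorname{Tr}K^\dagger K$ is unchanged, it also preserves $\mathbb P_*$.

**(P3) The input can be randomized.** Let $G$ be the group of tensor products of on-site signed permutation matrices. Conjugating the gates by $g\in G$ and relabeling the outcomes preserves $\mu$, and sends $K,O$ to $gKg^T,gOg^T$. So the outputs for input $g\psi$ have the law of $g\varphi,g\chi$. The group acts irreducibly, so for uniform $g$,
$$\mathbb E_g\,g\psi\psi^\dagger g^T=\mathbb 1/D. \tag{2}$$
With input $g\psi$, the record therefore has law $\mathbb P_*$. In particular, the singular values of $K$ and $O$ have the same law under $\mathbb P_\psi$ and $\mathbb P_*$.

## III. Statistical mechanics of the mirrored circuit

### A. Averaging over the seam

The two halves are joined by the matrix $B=W_t^TW_t$. The form $\xi^TB\zeta$ is bilinear rather than Hermitian, so it can vanish even for $\xi=\zeta$. We need to show that it is rarely very small. The following estimate is proved in Appendix A.

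**Lemma 1.** *Let $f\not\equiv0$ be a polynomial in the entries (not their conjugates) of $\ell$ independent Haar matrices in $U(q)$, of degree at most $n$ in each matrix. Then*
$$\mathbb E|f|^{-1/2n}\le 11^{q\ell}\,(\max|f|)^{-1/2n}.$$

**Lemma 2.** *Let $\kappa=2d^2$. For any fixed unit vectors $\xi,\zeta$,*
$$\mathbb E\,|\xi^TB\zeta|^{-1/8}\le e^{\kappa L}. \tag{3}$$

*Proof.* On each of the $L/2$ bonds, $B$ equals $(V^TV)^2$ for COE gates and $V^TV$ for Haar gates. In both cases it has degree at most four in $V$ and ranges over all symmetric unitaries.

We bound the maximum of $|\xi^TB\zeta|$ from below by an auxiliary average, in which each factor of $B$ is itself a COE matrix $C$. Using $\mathbb E\,C_{ij}C^*_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(q+1)$, we get
$$\max|\xi^TB\zeta|^2\ge(q+1)^{-L/2}\sum_A\operatorname{Tr}\big(\rho^\xi_A\rho^\zeta_A\big)\ge(q+1)^{-L/2}. \tag{4}$$
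Here $A$ runs over sets of these bonds, and $\rho_A^\xi,\rho_A^\zeta$ are reduced density matrices. Every term is nonnegative, and the empty set contributes one. Lemma 1 with $n=4$ now bounds the left side of (3) by $11^{qL/2}(q+1)^{L/32}\le e^{\kappa L}$. ∎

The bound does not depend on $\xi,\zeta$. By (P1), it therefore applies to any vectors built from the earlier part of the record.

### B. Replica partition functions

Define
$$Z_{a,b}=\int\|K\psi\|^{2a}\,\|O\psi\|^{2b}\,d\mu .$$
After averaging over measurement locations, the partition functions of Ref. [7] are $Z_{N+1,0}$ for the local model and $Z_{1,N}$ for the global model. The quenched free energies are
$$F_{\rm loc}=-\mathbb E_\psi\ln\|K\psi\|^2,\qquad F_{\rm glob}=-\mathbb E_\psi\ln\|O\psi\|^2 .$$

**Theorem 1.** *For all $L,d,p,\gamma,t$ and $\psi$:*

*(a) $-L\ln d\le F_{\rm glob}-2F_{\rm loc}\le16\kappa L$.*

*(b) For real $a,b\ge0$ with $Q=a+2b\ge1$,*
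$$e^{-16\kappa bL}\le Z_{a,b}/Z_{Q,0}\le d^{\,QL}.$$

*Proof.* Since $\|O\psi\|\ge|\psi^TO\psi|$ and $\|K^T\|=\sigma_1$,
$$\|K\psi\|^2\,|\varphi^T\varphi|\le\|O\psi\|\le\sigma_1\|K\psi\| . \tag{5}$$
Write $\varphi=W_t\varphi'$. Then $\varphi^T\varphi=\varphi'^TB\varphi'$, with $\varphi'$ independent of $B$, so Lemma 2 applies. In particular $O\psi\ne0$ almost surely.

For $Y=\ln(\|O\psi\|/\|K\psi\|^2)$, the two sides of (5) give
$$\mathbb E_\psi e^{-Y/8}\le e^{\kappa L},\qquad \mathbb E_\psi e^{2Y}\le\int\sigma_1^2\,d\mu\le D .$$
Part (a) follows from Jensen's inequality and $F_{\rm glob}-2F_{\rm loc}=-2\mathbb E_\psi Y$.

For (b), Lemma 2 and Jensen's inequality give $\mathbb E_{W_t}|\varphi^T\varphi|^{2b}\ge e^{-16\kappa bL}$. With (5), this proves the lower bound. Equation (5) also gives $Z_{a,b}\le\int\sigma_1^{2Q}d\mu$. By (P3), $Z_{Q,0}$ is unchanged under $\psi\to g\psi$, so
$$Z_{Q,0}\ge\int\sigma_1^{2Q}\,\mathbb E_g|\langle v_1|g\psi\rangle|^{2Q}\,d\mu\ge D^{-Q}\int\sigma_1^{2Q}\,d\mu .$$
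The last step uses Jensen's inequality and (2). This proves the upper bound. ∎

The errors do not depend on $t$, so they are boundary terms. The folded global model thus has exactly the bulk free energy of the local model at $Q=2N+1$. The larger group $S_{2N+1}$ is the usual group $S_Q$, and $N\to0$ is the usual limit $Q\to1$. The mirror doubles the index of annealed moments but does not move the replica limit.

Theorem 1 also distinguishes this model from a different experiment. One could run both halves with the Born rule and discard every run whose outcomes are not mirror symmetric. The acceptance probability is $Z_{0,1}$, which corresponds to $Q=2$. That experiment has the bulk free energy of the squared-Born ensemble [11], and it is not the model of Ref. [7].

## IV. Application: universality of the MIPT

### A. Stationary entanglement

Let $\delta(\xi,\zeta)=(1-|\langle\xi|\zeta\rangle|^2)^{1/2}$ be the trace distance between pure states. Define
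$$\Delta_t=\mathbb E_*\min\big\{1,\;e^{\kappa L}(\sigma_2/\sigma_1)^{1/8}\big\}.$$
This quantity refers only to the local model, and measures how far it is from having purified.

**Theorem 2.** *Let $\psi$ be any input state.*

*(a) The outputs $\chi$ and $\varphi$ can be coupled so that $\mathbb E\min_{g\in G}\delta(\chi,g\varphi)\le2\Delta_t$.*

*(b) If $p>0$, then $\Delta_t\to0$ as $t\to\infty$. Up to the action of $G$, both outputs converge in law to the same random state.*

*Proof.* By (P3) we may use the random input $g\psi$, so that the record has law $\mathbb P_*$. The local output will be close to the top left singular vector of $K$, and the global output close to that of $K^T$.

*Local output.* Given the record, $g$ has weight proportional to $\|Kg\psi\|^2$. By (2),
$$\mathbb E\big[\delta(\varphi,u_1)^2\,\big|\,\omega\big]=\frac{\sum_{j\ge2}\sigma_j^2}{\sum_j\sigma_j^2}\le D\,\frac{\sigma_2^2}{\sigma_1^2}.$$
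Since $\sqrt D\le e^{\kappa L}$, this implies $\mathbb E\,\delta(\varphi,u_1)\le\Delta_t$.

*Global output.* We have $\chi\propto K^T\varphi=\sum_j\sigma_j(u_j^T\varphi)\,v_j^*$. The terms with $j\ge2$ have total norm at most $\sigma_2$. Hence
$$\delta(\chi,v_1^*)\le\frac{\sigma_2}{\sigma_1\,|u_1^T\varphi|}. \tag{6}$$
Write $u_1=W_tu_1'$, so that $u_1^T\varphi=u_1'^TB\varphi'$. Use $\delta\le\delta^{1/8}$ and average over $W_t$ with Lemma 2. Together with $\delta\le1$, this gives $\mathbb E\,\delta(\chi,v_1^*)\le\Delta_t$.

*Coupling.* Draw $\omega$ from $\mathbb P_*$. Generate $\chi$ from $\omega$ and $\varphi$ from the reversed record, which has the same law by (P2). In each case draw the element of $G$ from its conditional law. If $\sigma_1>\sigma_2$, the vector $u_1$ of the reversed record is $v_1^*(\omega)$, and we apply the triangle inequality. If $\sigma_1=\sigma_2$, the integrand of $\Delta_t$ equals one and the bound is trivial. This proves (a).

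For (b) we use Proposition 2.2 of Ref. [13], with two layers as one step. Suppose that every nonzero orthogonal projector $\pi$ satisfying $\pi K^\dagger K\pi\propto\pi$, for almost all records of every length, has rank one. The proposition states that $K^\dagger K/\operatorname{Tr}K^\dagger K$ then converges almost surely to a rank-one projector $v_\infty v_\infty^\dagger$.

To check the hypothesis, note that the proportionality extends by continuity to the support of $\mu$. Take all gates to be the identity, and measure every site in every round with the same outcome string $s$. The normalized $K^\dagger K$ tends to $|s\rangle\langle s|$. So $\pi|s\rangle\langle s|\pi\propto\pi$ for every $s$, which forces $\pi$ to have rank one.

Thus $\sigma_2/\sigma_1\to0$ almost surely, and $\Delta_t\to0$. Both outputs converge in law, up to $G$, to $v_\infty^*$. ∎

Elements of $G$ are on-site unitaries and do not change entanglement. The Fannes–Audenaert inequality [17] therefore gives, for every region $A$ and $\Delta_t\le1/4$,
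$$|\mathbb E S_A(\chi)-\mathbb E S_A(\varphi)|\le2\Delta_tL\ln d+H_2(2\Delta_t), \tag{7}$$
where $S_A$ is the von Neumann entropy and $H_2$ is the binary entropy.

In the stationary state, the entanglement spectra of all regions have *the same joint distribution in the two models, at every $L$ and every $p>0$*. This covers all Rényi entropies of positive index and the tripartite information. Consequently $p_c$, the exponent $\nu$ and the coefficient $h_{a|b}$ of the critical logarithm, defined from the stationary state, coincide whenever they exist for either model.

The error $\Delta_t$ is small once $\ln(\sigma_1/\sigma_2)\gg L$ with high probability. With the accepted scaling of the purification time [3,6], this means $t\gg L$ in the area-law phase and $t\gg L^2$ at criticality. In the volume-law phase it requires exponentially long times.

### B. Lyapunov spectrum and effective central charge

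When $\sigma_k(K)>0$, define
$$X_k=\sum_{j\le k}\big[2\ln\sigma_j(K)-\ln\sigma_j(O)\big]. \tag{8}$$

**Theorem 3.** *Almost surely $\operatorname{rank}O=\operatorname{rank}K$. For $k\le\operatorname{rank}K$ and all $t$,*
$$X_k\ge0,\qquad \mathbb E\big[X_k\,\big|\,K^\dagger K\big]\le C_d\,k^2L^3,$$
*where $C_d$ depends only on $d$.*

*Proof.* The product $\sigma_1\cdots\sigma_k$ is the norm of the $k$th exterior power, so it is submultiplicative. This gives $X_k\ge0$.

Let $\mathsf U,\mathsf V$ have columns $u_1,\dots,u_k$ and $v_1,\dots,v_k$, and let $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_k)$. Write $\mathsf U=W_t\mathsf A$, where the isometry $\mathsf A$ is independent of $W_t$. Then
$$\mathsf V^TO\,\mathsf V=\Sigma\,\mathsf A^TB\mathsf A\,\Sigma .$$
The determinant of the left side has modulus at most $\sigma_1(O)\cdots\sigma_k(O)$. Hence
$$X_k\le-\ln|\det\mathsf A^TB\mathsf A|. \tag{9}$$

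Appendix B shows that for every isometry $\mathsf A$,
$$\max_B|\det\mathsf A^TB\mathsf A|\ge\exp(-13\,k^2L^3\,d\ln d). \tag{10}$$
The determinant has degree at most $4k$ in each $V$. Lemma 1 and Jensen's inequality then give the stated bound. In particular $\sigma_k(O)>0$ almost surely, and $\operatorname{rank}O\le\operatorname{rank}K$ is immediate. ∎

For $\gamma<1$, define the Lyapunov exponents per layer by
$$\lambda_j=\lim_{t\to\infty}\frac{\mathbb E_*\ln\sigma_j(K)}{t},\qquad \Lambda_j=\lim_{t\to\infty}\frac{\mathbb E_*\ln\sigma_j(O)}{2t}.$$
The averaged channel is unital, so $\mathbb P_*$ is stationary and the $\lambda_j$ exist by subadditivity. Theorem 3 gives
$$\Lambda_j=\lambda_j\quad\text{for all }j. \tag{11}$$
For projective measurements the rank eventually collapses to one [18]. Theorem 3 then identifies the first $k$ finite-time exponents, to mean accuracy $O(k^2L^3/t)$, as long as the rank is at least $k$.

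At a conformal critical point on a ring, the densities $f_i=-2\lambda_{i+1}/(\alpha L)$ obey [6]
$$f_0=f_\infty-\frac{\pi c_{\rm eff}}{6L^2}+\cdots,\qquad f_i-f_0=\frac{2\pi x_i^{\rm typ}}{L^2}+\cdots, \tag{12}$$
where $\alpha$ converts time into length. Theorems 1 and 3 hold at each $L$. The two models therefore have the same $\alpha c_{\rm eff}$ and $\alpha x_i^{\rm typ}$, and the same universal ratios $x_i^{\rm typ}/c_{\rm eff}$. The factor $\alpha$ is a property of the common bulk. Its measured values in the two models, $0.61(8)$ and $0.59(5)$, indeed agree [7].

### C. The symplectic class

Now let $\mathcal T$ be complex conjugation followed by $J=\bigotimes_xJ_x$. Each $J_x$ is either the identity or, for even $d$, the matrix $\mathbb 1_{d/2}\otimes i\sigma^y$. Then $\mathcal T^2=-1$ exactly when the number of sites of the second kind is odd. In this subsection an open chain may have odd length.

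Transposition is replaced by $X^R=JX^TJ^T$, and the gates are $V^RV$. Such a gate belongs to the circular symplectic ensemble when exactly one of its sites is of the second kind. Otherwise it is a COE matrix in a suitable basis.

The mirrored circuit is $O=K^RK$. Its second half has the same gates in reverse order and the time-reversed outcomes. We use the measure $\mathbb P_*$ and define $X_k$ by (8).

**Theorem 4.** *Let $p>0$ and $\gamma<1$.*

*(a) If $\mathcal T^2=+1$, then $\Lambda_j=\lambda_j$ for all $j$.*

*(b) If $\mathcal T^2=-1$, then*
$$\Lambda_{2j-1}=\Lambda_{2j}=\tfrac12(\lambda_{2j-1}+\lambda_{2j}). \tag{13}$$
*The entropy of $OO^\dagger/\operatorname{Tr}OO^\dagger$ is at least $\ln2$ at all times, and tends to $\ln2$ in probability.*

*Proof.* As before, $X_k\ge0$. Appendix C shows that $\mathbb E_*X_k$ is bounded as $t\to\infty$. This holds for all $k$ when $\mathcal T^2=+1$, which proves (a), and for even $k$ when $\mathcal T^2=-1$.

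In the latter case $J^TO=K^TJ^TK$ is antisymmetric. Its singular values are therefore doubly degenerate [19], which is Kramers' theorem for $O$ and gives the lower bound on the entropy. Subtracting (8) at $k=2j-2$ from (8) at $k=2j$, with $X_0=0$, yields
$$\sigma_{2j-1}(O)=\sigma_{2j}(O)=\sigma_{2j-1}(K)\,\sigma_{2j}(K)\,e^{(X_{2j-2}-X_{2j})/2}.$$
This proves (13). It also gives
$$\frac{\sigma_3(O)}{\sigma_1(O)}\le\frac{\sigma_2(K)}{\sigma_1(K)}\,e^{X_2}.$$
The purification argument in Theorem 2(b) applies unchanged, and $X_2$ has bounded mean. So this ratio tends to zero in probability, and only the leading doublet survives. ∎

The mechanism is that $u_1^TJ^Tu_1=0$ identically, so the seam cannot join the leading Lyapunov vector to itself. The effect depends on the global sign of $\mathcal T^2$, and it persists even in the area-law phase.

If the local model obeys (12), the leading free energy density of the mirrored circuit is $(f_0+f_1)/2$. Its finite-size coefficient is therefore exactly
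$$c_{\rm eff}^{\mathcal T^2=-1}=c_{\rm eff}-6x_1^{\rm typ}. \tag{14}$$
If the local model is also in the Haar class, the values $c_{\rm eff}=0.25(3)$ and $x_1^{\rm typ}=0.14(2)$ of Ref. [6] give about $-0.6$. Even here, the mirrored spectrum is fixed by the ordinary one.

## V. Clifford circuits and existing numerics

Take qubits, projective measurements, and gates uniform among the symmetric two-qubit Clifford gates, as in Ref. [7]. Fix the gates and locations. Let $K_{\mathbf m}$ and $K_{\mathbf m'}$ be nonzero Kraus operators for two outcome lists, and let $\Pi$ project onto the support of $K_{\mathbf m}^\dagger K_{\mathbf m}$. We use the standard stabilizer formalism [20].

**Theorem 5.** *(a) $K_{\mathbf m'}^TK_{\mathbf m}$ is zero or proportional to $P\Pi$, with $P$ a Pauli operator. In particular, at $p=0$ the whole mirrored circuit is a Pauli operator, up to a phase.*

*(b) For a stabilizer input, the entanglement of the output, whenever it is nonzero, does not depend on $\mathbf m$ or $\mathbf m'$. Averaged over all gates and locations, this common entropy $S_A^{\rm glob}$ satisfies*
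$$|\mathbb E S_A^{\rm glob}-\mathbb E S_A(\varphi)|\le\mathbb E\ln\operatorname{rank}K .$$

*(c) For $t\ge3$, $K_{\mathbf m}^TK_{\mathbf m}\neq0$ with probability at most $(1-wp)^{L/2}$, where $w>0$ is the probability of the gate $\sqrt X\otimes\mathbb 1$.*

*Proof.* (a) Move all gates to the left, leaving a product of Pauli projectors $(1\pm P)/2$. Apply these one at a time to a stabilizer projector $\Pi$, starting from $\Pi=\mathbb 1$.

If $P$ commutes with all stabilizers, the result is zero or another stabilizer projector. If $P$ anticommutes with a stabilizer $s$, then $(1\pm P)\Pi=(s\pm P)\Pi$. Here $(s\pm P)/\sqrt2$ is a Clifford unitary, which we also move to the left. Thus $K_{\mathbf m}\propto C\Pi$ with $C$ Clifford.

Changing the outcomes changes only signs in this construction. It multiplies $C$ by a Pauli operator and changes the signs of the stabilizers of $\Pi$. Complex conjugation does the same, because it sends each Pauli operator to plus or minus itself. So $K_{\mathbf m'}^*\propto P_1C\,P_2\Pi P_2$ for some Hermitian Pauli operators $P_1,P_2$, and
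$$K_{\mathbf m'}^TK_{\mathbf m}\propto P_2\,\Pi\,(P_2C^\dagger P_1C)\,\Pi .$$
The operator in parentheses is Pauli. If it commutes with all stabilizers, the product is a Pauli operator times $\Pi$. Otherwise the product vanishes.

(b) The output is $\Pi\psi$ up to a Pauli operator. Its stabilizer group, ignoring signs, is independent of the outcomes and determines its entanglement.

Up to signs, this group contains the stabilizers of $\Pi$. So does the group of the local output of the reversed circuit $K^T$, whose gates and locations have the same law as those of $K$. Each group has $k=\log_2\operatorname{rank}K$ further generators. The entropy $S_A/\ln2$ equals $|A|$ minus the dimension of the subgroup supported in $A$. The two entropies therefore differ by at most $k\ln2$.

(c) Suppose a bond of the last layer carries $\sqrt X\otimes\mathbb 1$, and its first qubit was measured in the last round. That qubit then leaves $K_{\mathbf m}$ in an eigenstate $y$ of the Pauli matrix $\sigma^y$. Since $y^Ty=0$, we get $K_{\mathbf m}^TK_{\mathbf m}=0$. These events are independent on the $L/2$ bonds, and each has probability $wp$. ∎

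By (c), the literal post-selection is impossible in almost all large Clifford circuits. There are two natural ways to proceed, and neither changes the stationary entanglement.

The first is to ignore stabilizer signs. By (b), this gives the same entropies as the mirrored circuit without post-selection, realization by realization. At criticality $\mathbb E\ln\operatorname{rank}K$ is found to be of order one for $t\propto L$ [3,21]. Given that scaling, $h_{a|b}$ agrees with the local value already at such depths.

The second is to discard realizations with $O=0$. For $p>0$, call a round *full* if it measures every qubit. Up to signs, $\Pi$ depends only on the layers before the first full round. The event $O\neq0$ says that all stabilizers of the range of $K$ are real, so it depends only on the layers after the last full round. As $t\to\infty$ at fixed $L$, these two sets of layers lie in opposite halves of $K$ with probability tending to one. The event $O\ne0$ also has probability bounded away from zero, since a full last round followed by identity gates suffices. Conditioning on it therefore has a vanishing effect.

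Reference [7] reports $p_c=0.120(3)$ and $h_{a|b}=0.444(3)$ for the global Clifford model, against $0.105(1)$ and $0.550(4)$ for the local one. These differences cannot be properties of the stationary state. We have run no simulations and cannot identify their origin. The exponents were extracted at different values of $p$, so any error in locating $p_c$ would carry over to them. For COE gates, the reported gap between $c_{\rm eff}=0.38(5)$ and $0.26(3)$ is about two standard deviations, whereas Theorem 1 makes the free energies per layer exactly equal.

## VI. Outlook

Strong TR symmetry makes a trajectory traverse the same disorder twice. For $\mathcal T^2=+1$, this leaves the stationary entanglement and the Lyapunov spectrum unchanged. For $\mathcal T^2=-1$, the seam imposes a selection rule that pairs the ordinary exponents and prevents complete purification.

Our theorems compare the mirrored and unmirrored circuits. They do not establish conformal invariance, which we assumed only to translate them into Eqs. (12) and (14). They also do not prove that unmirrored COE and Haar circuits share a universality class. For non-Clifford gates, Theorem 2 does not control entanglement before the purification time. Finally, observables placed at the seam may have their own boundary exponents, and this is where new critical behavior due to strong TR symmetry could still be found.

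## Appendix A: Small values of the seam amplitude

*Proof of Lemma 1.* Let $z$ be uniform on the unit circle and $w\in\mathbb C$. Let $\hat w$ be a point of the circle nearest to $w$, so that $|z-\hat w|\le2|z-w|$. Then
$$\frac{|1-w|}{|z-w|}\le1+\frac{2}{|z-w|}\le\frac{6}{|z-\hat w|}.$$
Since $|e^{i\theta}-1|\ge2|\theta|/\pi$ for $|\theta|\le\pi$, we have $\mathbb E|z-\hat w|^{-1/2}\le\sqrt2$. The square root of the left side thus has mean at most $\sqrt{12}<4$.

Factor a polynomial $F$ of degree at most $n$ into linear factors and apply Hölder's inequality. This gives $\mathbb E|F(1)/F(z)|^{1/2n}\le4$. For $q$ independent variables and degree at most $n$ in each, iteration gives the bound $4^q$.

Now fix $V_0\in U(q)$. By Weyl's formula, a Haar matrix can be written as $V=V_0\,\Omega\operatorname{diag}(z_1,\dots,z_q)\,\Omega^\dagger$. Here $\Omega$ is Haar distributed, and the $z_i$ are independent of it, with density $\prod_{i<j}|z_i-z_j|^2/q!$ on the torus. Hadamard's inequality bounds this density by $q^q/q!\le e^q$. For fixed $\Omega$, the point $z=(1,\dots,1)$ corresponds to $V_0$. Hence, for one matrix,
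$$\mathbb E\,|f(V_0)/f(V)|^{1/2n}\le(4e)^q\le11^q .$$
For $\ell$ matrices, start at a maximizer of $|f|$ and randomize one matrix at a time. ∎

*A measurement round at the seam.* Suppose the half circuit is $MK$, with one more round $M$, so that $O=K^TM^2K$. The seam matrix becomes $B=W_t^TM^2W_t$.

On each bond, the possible factors of $B$ span all symmetric matrices. Indeed, suppose a symmetric $X$ satisfies $\operatorname{Tr}(XW^TM^2W)=0$ for all gates $W$. By analyticity this also holds for $W=zz^T$. Then $(z^TM^2z)(z^TXz)=0$ for every vector $z$, which forces $X=0$.

The second-moment operator of each factor is therefore at least a positive multiple of the symmetric projector. Since $M$ takes finitely many values on a bond, (4) holds with $q+1$ replaced by a constant depending on $d$ and $\gamma$. The conditional Born weight of the extra round is at most one, and summing over its outcomes costs at most $d^L$.

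So Lemma 2 holds with a larger $\kappa$. Inserting $M^2$ into the bilinear forms in (5) and (6) then proves Theorems 1(a) and 2 in this convention too.

## Appendix B: Proof of Eq. (10)

Label the rows of the $D\times k$ isometry $\mathsf A$ by strings $x\in\{1,\dots,d\}^L$. For a set $I$ of $k$ rows, let $p_I$ be the corresponding minor. The Cauchy–Binet formula gives $\sum_I|p_I|^2=1$, so $\max_I|p_I|\ge D^{-k/2}$. We rescale the rows by on-site weights so that one minor dominates.

Set $\Gamma=\frac12\ln(2kD)$ and $R_0=4Ldk\Gamma$. For real parameters $\theta_{ia}$, let $\Xi$ be the diagonal matrix with entries $\exp\sum_i\theta_{i,x_i}$. The minor of $\Xi\mathsf A$ on the rows $I$ has log-modulus
$$\Phi_I(\theta)=\ln|p_I|+\sum_{i,a}n_{ia}(I)\,\theta_{ia},$$
where $n_{ia}(I)$ counts the strings in $I$ with $x_i=a$. Let $\Phi=\max_I\Phi_I$.

As a function of one coordinate, $\Phi$ is convex and piecewise linear, with slopes in $\{0,\dots,k\}$. It therefore has at most $k$ kinks. Draw $\theta$ uniformly from $[-R_0,0]^{Ld}$. The probability that some coordinate lies within $\Gamma$ of a kink is at most $2Ldk\Gamma/R_0=1/2$. Fix a $\theta$ for which none does, and let $I_*$ be a maximizer.

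Then $\Phi=\Phi_{I_*}$ along each coordinate segment of radius $\Gamma$ about $\theta$. If $n_{ia}(I)\ne n_{ia}(I_*)$ for some $i,a$, moving that coordinate by $\pm\Gamma$ shows that $\Phi_I(\theta)\le\Phi(\theta)-\Gamma$. This applies whenever $I$ is obtained from $I_*$ by replacing one string.

Let $\mathsf C=\Xi\mathsf A\,[(\Xi\mathsf A)_{I_*}]^{-1}$. Its rows in $I_*$ form the identity matrix. By Cramer's rule, all its other entries have modulus at most $e^{-\Gamma}$. Hence
$$\|\mathsf C^T\mathsf C-\mathbb 1\|\le kDe^{-2\Gamma}=\tfrac12,$$
and
$$|\det\mathsf A^T\Xi^2\mathsf A|=e^{2\Phi}\,|\det\mathsf C^T\mathsf C|\ge(2D)^{-k}e^{-2kLR_0}\ge e^{-13k^2L^3d\ln d}.$$
The last step uses $2kD\le D^3$.

The determinant is a polynomial in the numbers $e^{2\theta_{ia}}$, which lie in the unit disk. By the maximum principle, they can be replaced by phases without decreasing its modulus. The resulting product of on-site diagonal unitaries is an allowed value of $B$. ∎

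## Appendix C: The seam estimate for Theorem 4

Here we use several layers near the seam. Let $r=2D^2+2$ and $t>r$. Write $K=K''K'$, where $K''$ contains the last $r$ measurement rounds and gate layers. Since $\gamma<1$, the measurement operators are invertible.

We first fix those measurement operators and let the matrices $V$ in the gates range over $GL(q)$. We claim that the resulting $K''$ are Zariski dense in $GL(D)$.

Let $\mathcal X_j$ be the Zariski closure in $GL(D)$ of the products of the first $j$ steps, each step having the form $WM$. These varieties are irreducible, and $\mathcal X_j\supseteq WM\mathcal X_{j-1}$ for every allowed $W$, including the identity. If the dimension does not increase at step $j$, all these inclusions are equalities. Then $\mathcal X_j=M\mathcal X_{j-1}$, and $\mathcal X_j$ is invariant under left multiplication by the gates of that layer.

On one bond, the gates include $e^Y$ for every $Y$ in $\mathcal J=\{Y:Y^R=Y\}$. The Lie algebra of the stabilizer of $\mathcal X_j$ therefore contains $\mathcal J+[\mathcal J,\mathcal J]$. This is an ideal of $\mathfrak{gl}(q)$ that contains the identity and a nonscalar matrix. Hence it is all of $\mathfrak{gl}(q)$.

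Conjugation by a product of on-site operators preserves the group $GL(q)$ of each bond. So if the dimension fails to increase at two consecutive steps $j$ and $j+1$, then $\mathcal X_j$ is invariant under these groups on all bonds. They generate $GL(D)$, and so $\mathcal X_j=GL(D)$. Dimensions are at most $D^2$, so two such steps occur within $r$ steps. This proves the claim.

Let $\mathsf A$ contain the top $k$ left singular vectors of $K'$, and define
$$f=\det\big(\mathsf A^TK''^TJ^TK''\mathsf A\big).$$
Apply the argument leading to (9) to $J^TO$. Since $\|K''\|\le1$ implies $\sigma_j(K)\le\sigma_j(K')$, it gives $X_k\le-\ln|f|$.

The form $J^T$ is nondegenerate on some $k$-dimensional subspace, for every $k$ if $J$ is symmetric and for even $k$ if $J$ is antisymmetric. For these $k$, density implies that $f$ is a nonzero polynomial in the matrices $V$. It is then also nonzero for some unitary $V$.

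The maximum of $|f|$ over unitary $V$ is continuous in $\mathsf A$, which ranges over a compact set, and $K''$ has finitely many measurement patterns. This maximum is therefore bounded below by a positive constant independent of $t$.

Finally, given $K'$, the Born density of the last $r$ steps relative to $\mu$ is at most one. Applying Lemma 1 with $n=4k$ and summing over the finitely many outcomes bounds $\mathbb E_*e^{X_k/8k}$, and hence $\mathbb E_*X_k$, uniformly in $t>r$. ∎
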